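# A short proof that the Barnes–Wall orbifold of central charge 32 has automorphism group $2^{27}.E_6(2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shimakura's theorem that the $\mathbb Z_2$-orbifold of the rank 32 Barnes–Wall lattice vertex operator algebra has automorphism group $2^{27}.E_6(2)$. The 27-dimensional module for $E_6(2)$ is read off from the lattice. One eigenvalue computation in the Griess algebra then shows that there are no further automorphisms. The proof does not use the classification of finite simple groups.

## 1. Introduction

Let $L$ be the Barnes–Wall lattice of rank 32. Let $V=V_L^+\oplus V_L^{T,+}$ be the $\mathbb Z_2$-orbifold of its lattice vertex operator algebra over $\mathbb C$, and put $G=\operatorname{Aut}V$.

**Theorem.** *The group $G$ has an elementary abelian normal subgroup $A$ of order $2^{27}$ with $G/A\cong E_6(2)$.*

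**Previous work.** The algebra $V$ belongs to Miyamoto's series of holomorphic vertex operator algebras with finite automorphism groups [Mi]. The theorem was conjectured by Griess and proved by Shimakura [Sh14]. I know of no other proof. Shimakura's argument has three stages.

- He constructs $A$ using the modules, fusion rules, automorphism group and Ising vectors of $V_{\mathrm{BW}_{16}}^+$.
- He shows that $N_G(A)/A$ has rank 3 on a graph of eigenspaces of $A$. He identifies this group through the classification of primitive rank 3 groups, which rests on the classification of finite simple groups.
- He proves that $G$ is finite using algebraic groups, and applies the classification of finite simple groups again to show that $A$ is normal.

**What is new.** We replace each stage by a direct argument.

- We construct $A$ inside one involution centralizer. Two commutator formulas identify its weights on the Griess algebra with the points of the $E_6(2)$ geometry (§§3–4).
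- A comparison of group orders shows that the classical triality automorphism normalizes $A$. This gives $N_G(A)/A=E_6(2)$ (§5).
- A canonical operator on the symmetric square of the Griess algebra, with the conformal vector removed, has an eigenspace consisting of diagonal matrices. This forces every automorphism to be monomial (§6).

Neither classification is used. We also do not need $V_{\mathrm{BW}_{16}}^+$, Ising vectors, or a separate proof that $G$ is finite.

No result of [Sh14] is assumed. The group $A$, its description as a centralizer, and the graph of eigenspaces do all appear there. The plan of combining an involution centralizer with triality comes from the constructions of the Monster [Gr82, FLM].

## 2. Classical facts

This section states the results that we quote.

### Spinors [Ch]

Let $(W,q)$ be a 10-dimensional quadratic space of plus type over $\mathbb F_2$, and let $\Omega=\Omega^+(10,2)$. We transport $q$ to $W^*$ using its polar form.

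**(S1)** The Clifford algebra of $W$ is $M_{32}(\mathbb F_2)$. Its irreducible module is the sum $S\oplus S'$ of two 16-dimensional half-spin modules, and Clifford multiplication $c(w)$ maps each into the other. The group $\Omega$ acts faithfully and absolutely irreducibly on both, with $g\,c(w)g^{-1}=c(gw)$. There is an invariant perfect pairing $\langle\ ,\ \rangle:S\times S'\to\mathbb F_2$.

Since $\mathbb F_2^\times=1$, Schur's lemma shows that these properties determine the action and the pairing. Define
$$\beta:S\times S\to W^*,\qquad \beta(s,t)(w)=\langle s,c(w)t\rangle .$$
The values of $\beta$ span $W^*$.

**(S2)** A nonzero half-spinor is *pure* if a 5-dimensional subspace of $W$ annihilates it. In each half-spin module, $\Omega$ is transitive on the pure spinors. The stabilizer of a pure spinor in $S'$ is $U:\mathrm{SL}_5(2)$, where $U\cong\Lambda^2\mathbb F_2^5$ is its only nontrivial normal 2-subgroup. In the model $S'=\Lambda^0\oplus\Lambda^2\oplus\Lambda^4$ we have $[S',U]=\Lambda^0\oplus\Lambda^2$, of dimension 11.

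### The group $H=E_6(2)$

Let $M$ be a 27-dimensional minuscule $\mathbb F_2H$-module [As, Lu]. Let $m$ be a highest weight vector, and put $P=Hm$. On any module for the additive group $S$, write $\delta_s$ for the action of $s$ minus the identity.

**(E1)** There is a maximal parabolic subgroup $H_0=S:\Omega$, with $\Omega$ fixing $m$. It preserves a flag $0\subset W^*\subset M'\subset M$ with successive quotients $W^*$, $S$, $\mathbb F_2$. The group $S$ acts trivially on these quotients, and
$$m\notin M',\qquad \delta_sm\equiv s\pmod{W^*},\qquad \delta_s\delta_tm=\beta(s,t). \tag{1}$$
The group $H_0$ has three orbits on $P$. They are represented by $m$, by $\delta_sm$ with $s$ pure, and by a nonzero singular vector of $W^*$.

(Here $H_0$ is opposite to the stabilizer of $m$. The formulas are read off in a weight basis, where every nonzero structure constant is 1. The orbits come from the Bruhat decomposition and the splitting $27=1+16+10$ of the weights under $D_5$.)

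Let $\Gamma$ be the graph on $P$ in which $a\sim b$ if $a+b\in P$. It is the collinearity graph of the geometry $E_{6,1}(2)$. A *line* or *plane* is a projective line or plane of $M$ contained in $P$. For the next two facts see [BCN, Chapters 9–10] and [BVM].

**(E2)** The graph $\Gamma$ is strongly regular with parameters $(139503,4590,621,135)$, so its eigenvalues are $4590,495,-9$. The group $H$ is primitive on $P$, and $\operatorname{Aut}\Gamma=H$. The last assertion is Tits' theorem on automorphisms of buildings [Ti, §5], since $\Gamma$ determines the building and its types.

**(E3)** Three pairwise adjacent points span a line or a plane. The group $H$ is transitive on lines and on planes. The lines through a point, adjacent when they lie in a common plane, form the half-spin graph $\Delta$. It is strongly regular with parameters $(2295,310,85,35)$, so its eigenvalues are $310,55,-5$.

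### The lattice [BE, Gr05]

Let $(\varepsilon_v)_{v\in\mathbb F_2^5}$ be an orthonormal basis of $\mathbb R^{32}$. For an affine subspace $X\subseteq\mathbb F_2^5$, put $[X]=\sum_{v\in X}\varepsilon_v$. Define
$$L_j=\operatorname{span}_{\mathbb Z}\bigl\{2^k[X]/\sqrt8\ :\ k\in\mathbb Z,\ 2k+\dim X\ge5+j\bigr\}.$$
Thus $L_{j+1}\subseteq L_j$ and $L_{j+2}=2L_j$. Let $E$ be the group generated by the translations $\varepsilon_v\mapsto\varepsilon_{v+u}$ and the sign changes $\varepsilon_v\mapsto(-1)^{\varphi(v)}\varepsilon_v$, with $\varphi$ linear.

**(L)** The Barnes–Wall lattice is $L=L_0$. It is even and unimodular, with minimal norm 4 and $146880$ minimal vectors. The group $E\cong2^{1+10}_+$ is normal in $O(L)$. Take $W=E/\{\pm1\}$, with $e^2=(-1)^{q(\pm e)}$. Then conjugation identifies $O(L)/E$ with $\Omega$.

We will use the two vectors
$$\alpha=[\mathbb F_2^5]/\sqrt8\in L,\qquad \lambda=\sqrt8\,\varepsilon_0\in L_1.$$
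They satisfy $\langle\alpha,\alpha\rangle=4$ and $\langle\alpha,\lambda\rangle=1$.

### The orbifold

Let $z\in G$ act as $1$ on $V_L^+$ and as $-1$ on $V_L^{T,+}$. Put $C=C_G(z)$.

**(V1)** [FLM, DGM] The space $V_2$ has a commutative product $x_{(1)}y$ and a nondegenerate symmetric form $x_{(3)}y$, both preserved by $G$. It decomposes as
$$V_2=J\oplus\bigoplus_{\pm x\in L,\ \langle x,x\rangle=4}\mathbb Cv_x\oplus T .$$
Here $T$, of dimension $2^{16}$, is the lowest weight space of the twisted sector. The space $J$ consists of the symmetric $32\times32$ matrices, where $X$ stands for $\frac12\sum X_{uv}\varepsilon_u(-1)\varepsilon_v(-1)\mathbf1$. The conformal vector $\omega$ is the identity matrix, and
$$X_{(1)}Y=XY+YX,\qquad X_{(3)}Y=\tfrac12\operatorname{tr}(XY)\mathbf 1 .$$
The space $B=\omega^\perp\subset V_2$ is spanned by the traceless matrices, the $v_x$ and $T$. Hence
$$\dim B=527+73440+65536=139503 .$$

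**(V2)** [FLM, Chapter 10; Sh04, Theorems 3.3 and 4.1] There is an exact sequence
$$1\to Q\to C\xrightarrow{\ \pi\ }O(L)/\{\pm1\}\to1,$$
where $Q\cong2^{1+32}_+$ has centre $\langle z\rangle$. We have $Q/\langle z\rangle=L/2L$ as $C$-modules. Squares and commutators in $Q$ are given by $z^{\langle x,x\rangle/2}$ and $z^{\langle x,y\rangle}$.

The group $C$ acts on $J$ by conjugation through $\pi$, and $T$ is the faithful irreducible $Q$-module. The operator $(v_x)_{(1)}$ acts on $T$ as a nonzero multiple of an element of $Q$ lying over $x+2L$.

**(V3)** [DGM, §§7–8] Let $D\le Q$ be the four-group lying over $\langle\lambda+2L\rangle$. There is $\sigma\in G$ that normalizes $D$ and satisfies $z^\sigma\ne z$.

This is the triality automorphism, which [DGM] constructs for every doubly even self-dual binary code. In our case the code is $\mathrm{RM}(2,5)$. Its Construction B lattice is $K=\{x\in L:\langle x,\lambda\rangle\text{ even}\}$, and $L=K\cup(K+\alpha)$. The eigenspaces of $D$ are $V_K^+$, $V_{K+\alpha}^+$ and two twisted summands. Triality permutes these four spaces and carries the second to a twisted one.

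## 3. The group $A$

**Lemma 1.** *The lattice $L_1$ is $O(L)$-invariant and isometric to $\sqrt2L$. In (S1) we may take $S=L/L_1$ and $S'=L_1/2L$, paired by the inner product modulo 2, with $c(\pm e):S\to S'$ induced by $1-e$. The classes $\bar\alpha\in S$ and $\bar\lambda\in S'$ are pure.*

*Proof.* If $e$ is a translation, then $(1+e)[X]$ is either $2[X]$, or $[X']$ with $\dim X'=\dim X+1$. If $e$ is a sign change, then $(1-e)[X]$ is either $0$, or $2[X']$ with $\dim X'\ge\dim X-1$. Hence $E$ acts trivially on each $L_j/L_{j+1}$.

Choose $f\in E$ with $f^2=-1$. Then $(1-f)L_1\subseteq2L=(1-f)^2L$, so
$$L_1\subseteq(1-f)L\subseteq[L,E]\subseteq L_1.$$
Thus $L_1=[L,E]$ is invariant. It is isometric to $\sqrt2L$ because $(1-f)/\sqrt2$ is orthogonal. In particular $L_1/2L$ is a maximal totally singular subspace of $L/2L$, so the pairing of $L/L_1$ with $L_1/2L$ is perfect.

Let $c(e)$ act as $1-e$ from $L/L_1$ to $L_1/2L$, and as $(1-e)/2$ in the other direction. We have $c(-1)=0$. The identity
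$$1-ee'=(1-e)+(1-e')-(1-e)(1-e')$$
shows that $c$ is linear on $W$. Also $(1-e)^2/2$ equals $1-e$ if $e^2=1$, and equals $-e$ if $e^2=-1$. Therefore $c(w)^2=q(w)$.

We have obtained a 32-dimensional Clifford module with a compatible $\Omega$-action and an invariant pairing. It must be the one in (S1).

Finally, $\bar\alpha$ and $\bar\lambda$ are nonzero because $\langle\alpha,\lambda\rangle=1$. They are pure because the translations fix $\alpha$ and the sign changes fix $\lambda$. ∎

Let $A_0\le Q$ be the preimage of $L_1/2L$. It is elementary abelian of order $2^{17}$ and normal in $C$, with $A_0/\langle z\rangle=S'$ and $Q/A_0=S$. Put
$$A=C_G(A_0),\qquad R=\pi^{-1}(W).$$
Both are normal subgroups of $C$, and $C/R=\Omega$.

**Lemma 2.** *The group $A$ is elementary abelian of order $2^{27}$, and $C_G(A)=A$. Moreover $A/A_0=W$ and $R/A=S$. The characters of $A$ occurring in $T$ are permuted regularly by $S$.*

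*Proof.* Since $\Omega$ is faithful on $S'$, the group $R$ is the kernel of the action of $C$ on $A_0/\langle z\rangle$. So $A\le R$, and $R/A$ embeds in $\operatorname{Hom}(S',\langle z\rangle)$. The group $Q/A_0$ already maps isomorphically onto $\operatorname{Hom}(S',\langle z\rangle)$. Hence $R=QA$ and $Q\cap A=A_0$. This gives $R/A=S$, $A/A_0=W$ and $|A|=2^{27}$.

Let $a\in A$. Conjugation by an element of $Q$ multiplies $a$ by an element of $A_0\le Z(A)$, so it fixes $a^2$. Since $a^2\in Q$, we get $a^2\in Z(Q)=\langle z\rangle$. Consequently $[A,A]\le\langle z\rangle$.

As $A_0$ is maximal abelian in $Q$, the module $T$ is a sum of $2^{16}$ distinct linear characters of $A_0$, permuted regularly by $Q/A_0$. The group $A$ preserves each of the corresponding lines, so $[A,A]$ acts trivially on $T$. But $z$ acts as $-1$, so $A$ is abelian.

Squaring is now an $\Omega$-invariant homomorphism $W\to\langle z\rangle$, and hence is trivial. Finally, $C_G(A)\le C_G(A_0)=A$. ∎

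## 4. The weights of $A$

Write $A$ additively, and regard its characters, or *weights*, as elements of $A^*=\operatorname{Hom}(A,\mathbb F_2)$.

**Proposition 3.** *There is a linear identification $A^*=M$ under which $C/A=H_0$ and the weights of $A$ on $B$ are exactly the elements of $P$, each with multiplicity one. The weight spaces for $P\cap W^*$ are spanned by the noncentral involutions of $E$, viewed as matrices in $J$.*

*Proof.* The flag $0\subset A_0^\perp\subset z^\perp\subset A^*$ has successive quotients $W^*$, $(S')^*=S$ and $\mathbb F_2$. The group $S=R/A$ acts trivially on them.

Let $s,t\in S$. By (V2), an element $a\in A_0$ with image $\bar a\in S'$ satisfies
$$\delta_sa=\langle s,\bar a\rangle z .$$
Now take any $a\in A$, with image $w=\pm e\in W$. The commutator $\delta_ta$ lies in $A_0$, and its image in $S'$ is $(1-e)t=c(w)t$. Hence
$$\delta_s\delta_ta=\beta(s,t)(w)\,z .$$
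Choose a weight $\chi$ of $T$. Since $\chi(z)=1$, the two formulas give
$$\chi\notin z^\perp,\qquad\delta_s\chi\equiv s\pmod{W^*},\qquad\delta_s\delta_t\chi=\beta(s,t).$$
These are the relations (1).

The relations determine the module. Indeed, $\delta_{s+t}=\delta_s+\delta_t+\delta_s\delta_t$, so every element of the group algebra $\mathbb F_2[S]$ has the form
$$r=r_0+\delta_s+\sum_i\delta_{s_i}\delta_{t_i},\qquad r_0\in\mathbb F_2 .$$
Each of the conditions $r\chi=0$ and $rm=0$ is equivalent to
$$r_0=0,\qquad s=0,\qquad\sum_i\beta(s_i,t_i)=0 .$$
Also $\chi$ and $m$ generate their modules, because the values of $\beta$ span $W^*$. So $r\chi\mapsto rm$ is an isomorphism of $S$-modules $A^*\to M$, and it is the identity on $W^*$.

By Lemma 2, the stabilizer of $\chi$ in $C/A$ is a complement $\Omega$ to $S$. An element $g$ of it sends $r\chi$ to $(grg^{-1})\chi$. The complement $\Omega\le H_0$ acts on $rm$ by the same rule. Thus $C/A=H_0$.

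The set of weights on $B$ is therefore $H_0$-invariant. We check that it meets each of the three orbits in (E1).

- The weight $\chi=m$ occurs in $T$.
- By (V2), $(v_\alpha)_{(1)}$ maps the line of weight $\chi$ in $T$ onto the line of weight $\chi+\delta_{\bar\alpha}\chi$. So $v_\alpha$ has a nonzero component of weight $\delta_{\bar\alpha}\chi$, and $\bar\alpha$ is pure.
- A noncentral involution $e\in E$ is a traceless symmetric matrix. The group $A$ acts on it by conjugation through $W$. Its weight is thus the nonzero singular vector of $W^*$ corresponding to $\pm e$.

Hence every element of $P$ is a weight. Since $|P|=139503=\dim B$, there are no other weights and all multiplicities are one. ∎

## 5. The normalizer of $A$

**Proposition 4.** *$N_G(A)/A=H$ as subgroups of $\mathrm{GL}(M)$.*

*Proof.* The group $N_G(A)/A$ acts faithfully on $M$ by Lemma 2. It preserves the spanning set $P$, so it acts faithfully on $\Gamma$. By (E2) and Proposition 3,
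$$H_0=C/A\le N_G(A)/A\le H .$$
The subgroup $H_0$ is maximal and $\sigma\notin C$. So it suffices to prove that $\sigma$ normalizes $A$.

Put $Y=C_G(D)$. Then $D\le A_0\le Y\le C$, and $\sigma$ normalizes $Y$. Hence $A_0$ and $A_0^\sigma$ are both normal in $Y$.

The stabilizer of $\bar\lambda$ in $C$ is $N_C(D)$. This equals $YQ$, because $Q$ interchanges the two elements of $D\setminus\langle z\rangle$. So the image of $Y$ in $C/R=\Omega$ is the full stabilizer of the pure spinor $\bar\lambda$. By (S2), the image of $A_0^\sigma$ is $1$ or $U$.

Suppose it is $U$. Then $[A_0,A_0^\sigma]$ lies in $A_0^\sigma\cap R$ and maps onto $[S',U]$. This gives
$$2^{17}=|A_0^\sigma|\ge|U|\cdot|[S',U]|=2^{10}\cdot2^{11},$$
a contradiction. Hence $A_0^\sigma\le R$, which means that $[A_0,A_0^\sigma]\le\langle z\rangle$.

Apply the same argument to $\sigma^{-1}$ and conjugate the result by $\sigma$. This gives $[A_0^\sigma,A_0]\le\langle z^\sigma\rangle$. As $z^\sigma\neq z$, the commutator is trivial, so $A_0^\sigma\le A$. Since $A$ is abelian, $A\le C_G(A_0^\sigma)=A^\sigma$. Therefore $A=A^\sigma$. ∎

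## 6. Every automorphism is monomial

For $x,y\in B$, let $x\cdot y$ be the orthogonal projection of $\frac12x_{(1)}y$ to $B$, and define $(x,y)\mathbf1=\frac1{16}x_{(3)}y$. Both operations are $G$-invariant.

Distinct weight spaces of $A$ are orthogonal. So $B$ has an orthonormal basis $(u_a)_{a\in P}$ with $u_a$ of weight $a$. This basis is unique up to signs, and $N_G(A)$ permutes the vectors $\pm u_a$.

**Lemma 5.** *If $a\sim b$ then $u_a\cdot u_b=\pm u_{a+b}$. Otherwise $u_a\cdot u_b=0$. If $a,b,c$ are pairwise adjacent, then*
$$(u_a\cdot u_b)\cdot(u_a\cdot u_c)=u_b\cdot u_c. \tag{2}$$

*Proof.* The product $u_a\cdot u_b$ has weight $a+b$, so it vanishes unless $a+b\in P$.

The remaining assertions do not depend on the signs of the basis vectors. The set $P\cap W^*$ contains lines and planes. By (E3) and Proposition 4, we may therefore assume that the points lie in $W^*$.

Their basis vectors are then noncentral involutions of $E$, which have norm 1 by (V1). Adjacent points correspond to commuting involutions $e\ne\pm f$, and for these $e\cdot f$ is the matrix product $ef$. Equation (2) becomes $(ef)(eg)=fg$, for commuting involutions $e,f,g$. ∎

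Write $x\vee y$ for the symmetric tensor product. Define an operator $\Phi$ on $\operatorname{Sym}^2B$ by
$$\Phi(x\vee y)=\sum_{a\in P}(u_a\cdot x)\vee(u_a\cdot y).$$
The sum is the same for every orthonormal basis of $B$. Hence $\Phi$ commutes with all of $G$.

**Proposition 6.** *The $495$-eigenspace of $\Phi$ is*
$$\mathcal E=\Bigl\{\sum_{b\in P}f(b)\,u_b\vee u_b\ :\ f\text{ lies in the $495$-eigenspace of }\Gamma\Bigr\}.$$

*Proof.* By Lemma 5,
$$\Phi(u_b\vee u_c)=\sum_{a\sim b,\ a\sim c}\pm\,u_{a+b}\vee u_{a+c}. \tag{3}$$
So $\operatorname{Sym}^2B$ is the direct sum of the $\Phi$-invariant spaces
$$Z_d=\operatorname{span}\{u_b\vee u_c:b+c=d\},\qquad d\in M .$$

*Case 1: $d=0$.* Here $b=c$, so all signs in (3) are $+$. The map $a\mapsto a+b$ permutes the neighbours of $b$. Thus $\Phi$ acts on $Z_0$ as the adjacency matrix of $\Gamma$.

*Case 2: $d\ne0$ and $d\notin P$.* Here $b$ and $c$ are distinct and nonadjacent, so (3) has 135 terms. The absolute values in each column of the matrix of $\Phi$ on $Z_d$ sum to at most 135. Every eigenvalue therefore has absolute value at most 135.

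*Case 3: $d\in P$.* The space $Z_d$ has one basis vector $y_\ell=\pm u_b\vee u_c$ for each line $\ell=\{d,b,c\}$ through $d$. Choose the sign so that the multiplication map $x\vee y\mapsto x\cdot y$ sends $y_\ell$ to $u_d$. By (2), each nonzero term of $\Phi(y_\ell)$ is also sent to $u_d$. Hence
$$\Phi(y_\ell)=\sum_{a\sim b,\ a\sim c}y_{\{d,\,a+b,\,a+c\}} .$$

The point $a=d$ contributes $y_\ell$. By (E3), every other common neighbour of $b$ and $c$ spans a plane with $\ell$. Each plane containing $\ell$ has four points outside $\ell$, and $a\mapsto a+b$ permutes them. These four points therefore contribute twice each of the other two lines through $d$ in that plane.

So $\Phi$ acts on $Z_d$ as the identity plus twice the adjacency matrix of $\Delta$. Its eigenvalues are $621$, $111$ and $-9$.

Thus $495$ occurs only in Case 1. ∎

To pass from $B$ back to $V$, we need one more observation.

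**Lemma 7.** *The group $G$ acts faithfully on $B$.*

*Proof.* The operator $o=(\alpha(-1)^2\mathbf1)_{(1)}$ acts on $V_L^+$ and on $V_L^{T,+}$ respectively as
$$\alpha(0)^2+2\sum_{n=1,2,\dots}\alpha(-n)\alpha(n)\qquad\text{and}\qquad\frac{\langle\alpha,\alpha\rangle}{8}+2\sum_{n=\frac12,\frac32,\dots}\alpha(-n)\alpha(n).$$
Since $\langle\alpha,\alpha\rangle=4$, it is diagonalizable with eigenvalues in $\mathbb Z$ on the first space and in $\frac12+\mathbb Z$ on the second. So $z=\exp(2\pi i\,o)$.

Suppose $g\in G$ is trivial on $B$, and hence on $V_2$. Then $g$ commutes with $o$, so $g\in C$. It is trivial on $J$, so $\pi(g)=1$ and $g\in Q$. It is trivial on $T$, so $g=1$. ∎

**Proof of the Theorem.** Use the form to identify $\operatorname{Sym}^2B$ with the self-adjoint operators on $B$. By Proposition 6, $\mathcal E$ is a space of diagonal matrices that is invariant under conjugation by $G$. So $G$ permutes the joint eigenspaces of $\mathcal E$ in $B$.

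Two basis vectors $u_a,u_b$ lie in the same joint eigenspace exactly when $f(a)=f(b)$ for every $495$-eigenfunction $f$ of $\Gamma$. This is an $H$-invariant equivalence relation on $P$. It has more than one class, because nonzero $495$-eigenfunctions exist and are not constant. By primitivity, its classes are single points. Hence $G$ permutes the lines $\mathbb Cu_a$.

By Lemma 5, $a\sim b$ exactly when $u_a\cdot u_b\ne0$. We therefore obtain a homomorphism
$$G\longrightarrow\operatorname{Aut}\Gamma=E_6(2).$$
It is surjective by Proposition 4, and its kernel contains $A$.

An element of the kernel is diagonal on $B$, so it commutes with $A$ by Lemma 7. It therefore lies in $C_G(A)=A$. Thus the kernel is exactly $A$, which is elementary abelian of order $2^{27}$ by Lemma 2. ∎

## References

[As] M. Aschbacher, The 27-dimensional module for $E_6$. I, *Invent. Math.* 89 (1987), 159–195.

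[BCN] A. E. Brouwer, A. M. Cohen and A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.

[BE] M. Broué and M. Enguehard, Une famille infinie de formes quadratiques entières; leurs groupes d'automorphismes, *Ann. Sci. École Norm. Sup.* (4) 6 (1973), 17–51.

[BVM] A. E. Brouwer and H. Van Maldeghem, *Strongly Regular Graphs*, Cambridge University Press, 2022.

[Ch] C. Chevalley, *The Algebraic Theory of Spinors*, Columbia University Press, 1954.

[DGM] L. Dolan, P. Goddard and P. Montague, Conformal field theories, representations and lattice constructions, *Comm. Math. Phys.* 179 (1996), 61–120; arXiv:hep-th/9410029.

[FLM] I. Frenkel, J. Lepowsky and A. Meurman, *Vertex Operator Algebras and the Monster*, Academic Press, 1988.

[Gr82] R. L. Griess, The friendly giant, *Invent. Math.* 69 (1982), 1–102.

[Gr05] R. L. Griess, Pieces of $2^d$: existence and uniqueness for Barnes–Wall and Ypsilanti lattices, *Adv. Math.* 196 (2005), 147–192; corrections, 211 (2007), 819–824.

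[Lu] J. Lurie, On simply laced Lie algebras and their minuscule representations, *Comment. Math. Helv.* 76 (2001), 515–575.

[Mi] M. Miyamoto, A new construction of the moonshine vertex operator algebra over the real number field, *Ann. of Math.* 159 (2004), 535–596.

[Sh04] H. Shimakura, The automorphism group of the vertex operator algebra $V_L^+$ for an even lattice $L$ without roots, *J. Algebra* 280 (2004), 29–57; arXiv:math/0311141.

[Sh14] H. Shimakura, The automorphism group of the $\mathbb Z_2$-orbifold of the Barnes–Wall lattice vertex operator algebra of central charge 32, *Math. Proc. Cambridge Philos. Soc.* 156 (2014), 343–361; arXiv:1310.6832.

[Ti] J. Tits, *Buildings of Spherical Type and Finite BN-Pairs*, Lecture Notes in Math. 386, Springer, 1974.
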